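\documentclass[a4paper,reqno,twoside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[propn]{Example}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\ve}{\varepsilon}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\kil}{\mathsf{k}}
\newcommand{\Vil}{\mathsf{V}}
\newcommand{\Wil}{\mathsf{W}}
\newcommand{\Yil}{\mathsf{Y}}
\newcommand{\init}{\mathfrak{h}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Exps}{\mathcal{E}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Step}{\mathbb{S}}
\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\khat}{\wh{\kil}}
\newcommand{\ot}{\otimes}
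\newcommand{\otM}{\otimes_{\mathrm{M}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\kB}{\kil\text{-}B}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Col}{Col}

\numberwithin{equation}{section}

\begin{document}

\title[QSDEs via Euler's formula]
{Quantum stochastic differential equations\\ via Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Lindsay--Skalski existence theorem for quantum
stochastic differential equations on an operator space. The matrix elements of
the solution are finite products of exponentials. Euler's formula shows that
they come from completely bounded columns, and the Schwarz lemma converts the
same bound into H\"older continuity with exponent $1/2$. No iterated
stochastic integrals occur, and noise of every dimension is covered by one
argument. An example shows that the uniqueness clause of the theorem needs a
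regularity hypothesis which is used in the original proof but omitted from
the statement.
\end{abstract}

\maketitle

\section*{Introduction}

Picard iteration has been the standard way of solving quantum stochastic
differential equations with bounded coefficients since the work of Hudson and
Parthasarathy (\cite{HP}). It was applied to equations for mappings by Evans
(\cite{Evans}), and to infinite-dimensional noise by Mohari and Sinha
(\cite{MS}; see also \cite{Meyer}). Lindsay and Wills proved that complete
boundedness of the columns of the coefficient guarantees a strong solution
(\cite{LWexist}). The main theorem of Lindsay and Skalski (\cite{LS},
Theorem~3.1) allows an arbitrary operator space and a nontrivial initial
condition, and shows that the columns of the solution are H\"older continuous.
Their solution is an infinite sum of iterated quantum stochastic integrals.
The proof needs a formula for the matrix elements of such sums, two norm
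estimates obtained by iterating the Fundamental Estimate, separate bounds on
the integrands for finite- and infinite-dimensional noise, and a repetition of
the construction at each matrix level. The later treatments known to us, such
as \cite{Belton} and \cite{Ldiff}, use the same expansion or quote the theorem.

This note proves the theorem without any of that apparatus. Tested on
exponential vectors of step functions, the equation is a linear ordinary
differential equation with piecewise constant coefficients, so its solution is
a finite product of exponentials. The difficulty is to show that these
products are the matrix elements of operators. For this we use the inequality
\[
\left\| \begin{pmatrix} \id + \delta a \\ \sqrt{\delta}\, b \end{pmatrix}
\right\|_{\cb}^2
\leq (1+\delta\|a\|_{\cb})^2 + \delta \|b\|_{\cb}^2 = 1 + O(\delta).
\]
A product of $O(1/\delta)$ such columns stays bounded as $\delta \to 0$, and
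Euler's formula passes the bound to the exponentials. The bound involves only
the $L^1$- and $L^2$-norms of the coefficient. It therefore survives when the
coefficient is multiplied, on an interval $[s,t[$, by a complex number of size
$(t-s)^{-1/2}$, and H\"older continuity follows from the Schwarz lemma. Bounded
coefficients with finite-dimensional noise are reduced to the completely
bounded case by passing to the maximal operator space structure. A stochastic
integral is taken just once, at the end, because the definition of a strong
solution contains one.

Several ingredients are borrowed. The product of exponentials is the semigroup
decomposition of a quantum stochastic cocycle (\cite{LWjfa}). Recovering a
process from its semigroups, by means of an inequality on exponential vectors,
is the method of Accardi and Kozyrev (\cite{AK}), developed for contractive
cocycles by Lindsay and Wills (\cite{LWcamb}, \cite{LWcb}). The scaled columns
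above and the discrete exponential vectors used with them come from the theory
of quantum random walks (\cite{LP}, \cite{Belton}). Closest to our argument is
the work of Belton, Gnacik and Lindsay (\cite{BGL}), who combine Euler's
formula with the semigroup decomposition to prove that walks converge to a
given operator cocycle. Here the walk serves only to prove an inequality, from
which existence follows; it is never embedded in Fock space. We have not met
this route to the theorem, or this use of the Schwarz lemma, elsewhere.

One point in the statement needs care. Part~(c) of the theorem in \cite{LS}
asserts uniqueness among all linear weak solutions, but is deduced from
Corollary~2.5 of that paper, which assumes that the matrix elements of the
solution are bounded functionals. We state this hypothesis explicitly, as is
done in \cite{Ldiff}, and show in Example~\ref{example} that the assertion is
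false without it. All other parts are proved as stated in \cite{LS}.

Section~\ref{prelim} collects definitions and one elementary lemma,
Section~\ref{unique} deals with uniqueness, and Section~\ref{exist} contains
the existence proof.

\subsection*{Notation}
Inner products are linear on the right, and $\odot$ is the algebraic tensor
product. For a vector $\zeta$ in a Hilbert space $\Kil$ we put
$E_\zeta = I \ot |\zeta\ra$ and $E^\zeta = (E_\zeta)^*$; also
$|\Kil\ra = B(\Comp;\Kil)$ and $\la\Kil| = B(\Kil;\Comp)$. Operator spaces are
complete, and linear maps are applied to matrices entrywise without change of
notation. A \emph{step function} on $\Rplus$ is right-continuous, piecewise
constant with finitely many jumps, and zero outside a bounded interval. The
indicator function of $J$ is $1_J$, and $f_J = 1_J f$.

\section{Preliminaries}\label{prelim}

\subsection{Quantum stochastics}
Let $\kil$, $\init$ and $\init'$ be Hilbert spaces. Put
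$\khat = \Comp \oplus \kil$ and, for $c \in \kil$, $\wh{c} = \binom{1}{c}$. For
a dense subspace $D$ of $\kil$, put $\wh{D} = \Comp \oplus D$, let $\Step_D$ be
the space of $D$-valued step functions, and let $\Exps_D$ be the span of the
exponential vectors $\ve(g)$, $g \in \Step_D$, in the symmetric Fock space
$\Fock$ over $L^2(\Rplus;\kil)$. We write $\Step$ and $\Exps$ when $D = \kil$.
Exponential vectors are linearly independent,
$\la \ve(f), \ve(g) \ra = e^{\la f,g\ra}$, and $\Exps_D$ is dense in $\Fock$.

An \emph{exponential domain} is a space $\mathfrak{D} \odot \Exps_D$ with
$\mathfrak{D}$ a dense subspace of $\init$ (or of $\init'$). A \emph{process}
with this domain is a weakly measurable family of operators
$X_t : \mathfrak{D} \odot \Exps_D \to \init' \ot \Fock$ which is adapted:
\[
\la u'\ve(f), X_t u\ve(g) \ra =
\la u'\ve(f_{[0,t[}), X_t u\ve(g_{[0,t[}) \ra \,
e^{\la f_{[t,\infty[}, g_{[t,\infty[} \ra}.
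\]
We need only the following basic fact from the calculus (see \cite{Llnm}). If a
process $F_t : \init \odot \wh{D} \odot \Exps_D \to \init' \ot \khat \ot \Fock$
is continuous in $t$ on each vector of its domain, then it is quantum
stochastically integrable and, for $f \in \Step$ and $g \in \Step_D$,
\begin{equation}\label{FF}
\Big\la u'\ve(f), \int_0^t F_s \, d\Lambda_s \, u\ve(g) \Big\ra =
\int_0^t \big\la u' \wh{f}(s) \ve(f), F_s \, u \wh{g}(s) \ve(g) \big\ra \, ds .
\end{equation}

\subsection{Columns}
For an operator space $\Wil$ in $B(\Hil;\Hil')$ and a Hilbert space $\Kil$, let
\[
\Wil \otM |\Kil\ra =
\{ S \in B(\Hil; \Hil' \ot \Kil) : E^\zeta S \in \Wil
\text{ for all } \zeta \in \Kil \}.
\]
Sending $S$ to the map $\la\zeta| \mapsto E^\zeta S$ identifies this space
completely isometrically with $CB(\la\Kil|;\Wil)$ (see \cite{LWcb}, Section~1).
Given an operator space $\Vil$, realise it in some $B(\Hil)$ and put
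\[
\Col(\Vil) = CB\big(\Vil; \Vil \otM |\khat\ra\big).
\]
The \emph{slices} of $\theta \in \Col(\Vil)$ are the maps
$\theta^\zeta = E^\zeta \theta(\cdot) \in B(\Vil)$, $\zeta \in \khat$. The next
lemma is a special case of the matrix-space lifting of \cite{LWexist}.

\begin{lemma}\label{compose}
Let $\psi \in CB(\Vil; B(\init;\Kil))$ and $\theta \in \Col(\Vil)$. There is a
unique linear map $\psi \bullet \theta : \Vil \to B(\init; \Kil \ot \khat)$ such
that $E^\zeta (\psi \bullet \theta)(\cdot) = \psi \circ \theta^\zeta$ for all
$\zeta \in \khat$. It is bilinear in $(\psi,\theta)$, and
$\|\psi \bullet \theta\|_{\cb} \leq \|\psi\|_{\cb} \|\theta\|_{\cb}$.
\end{lemma}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of $\khat$, $x \in M_N(\Vil)$ and
$u \in \init^N$. Any finite column of the matrices $\theta^{e_i}(x)$ is a
compression of $\theta(x)$. Applying $\psi$ to its entries gives
\[
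\sum\nolimits_i \| \psi(\theta^{e_i}(x)) u \|^2 \leq
\|\psi\|_{\cb}^2 \|\theta\|_{\cb}^2 \|x\|^2 \|u\|^2 .
\]
Hence $(\psi \bullet \theta)(x) u = \sum_i \psi(\theta^{e_i}(x)) u \ot e_i$
defines a map with the stated bound. The slice identity holds for
$\zeta = e_i$, and so for all $\zeta$ by continuity. It implies uniqueness and
bilinearity.
\end{proof}

\subsection{Products of exponentials}
For a step function $A : \Rplus \to B(\Vil)$, choose
$0 = t_1 < \cdots < t_{m+1}$ so that $A$ is constant on each $[t_j,t_{j+1}[$ and
vanishes from $t_{m+1}$ on, and set
\[
\Pi(A) = e^{(t_2 - t_1) A(t_1)} \circ \cdots \circ e^{(t_{m+1} - t_m) A(t_m)} .
\]
Refining the partition does not change this product. The map
$t \mapsto \Pi(A_{[0,t[})$ is norm continuous, and differentiating its last
factor shows that
\begin{equation}\label{ode}
\Pi(A_{[0,t[}) = \id + \int_0^t \Pi(A_{[0,s[}) \circ A(s) \, ds .
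\end{equation}
For a scalar step function $\lambda$ we have
$\Pi(A + \lambda \id) = e^{\int \lambda} \, \Pi(A)$.

\section{Regularity and uniqueness}\label{unique}

From now on $\Vil$ is an operator space, $\Yil$ is an operator space in
$B(\init;\init')$, $D$ is a dense subspace of $\kil$, and
$\Dd = \init \odot \Exps_D$. As in \cite{LS}, $\kB$ denotes the bounded maps,
with the operator norm, if $\dim \kil < \infty$, and the completely bounded
maps, with the cb-norm, otherwise. We are given
\begin{equation}\label{data}
\kappa \in \kB(\Vil;\Yil)
\quad \text{and a linear map} \quad
\phi : \wh{D} \to \kB\big(\Vil; CB(\la\khat|;\Vil)\big).
\end{equation}
The values $\phi_\zeta$ of $\phi$ are its \emph{columns}. We regard them as maps
$\Vil \to \Vil \otM |\khat\ra$, with slices $\phi^{\zeta'}_\zeta \in B(\Vil)$.
The equation to be solved is
\begin{equation}\label{QSDE}
dk_t = k_t \bullet d\Lambda_\phi(t), \qquad k_0(x) = \kappa(x) \ot I_\Fock .
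\end{equation}

Let $\Dd_1 \subset \Dd$ and $\Dd_1' \subset \init' \odot \Exps$ be exponential
domains, and let $x \mapsto (k_t(x))_{t \geq 0}$ be a linear map from $\Vil$ to
the processes with domain $\Dd_1$. It is a \emph{$(\Dd_1',\Dd_1)$-weak solution}
if, for $x \in \Vil$, $\xi' = u'\ve(f) \in \Dd_1'$ and
$\xi = u\ve(g) \in \Dd_1$, the function $t \mapsto \la \xi', k_t(x)\xi \ra$ is
continuous and
\begin{equation}\label{weak}
\la \xi', k_t(x) \xi \ra = \la u', \kappa(x) u \ra e^{\la f,g \ra} +
\int_0^t \big\la \xi', k_s\big(\phi^{\wh{f}(s)}_{\wh{g}(s)}(x)\big) \xi \big\ra
\, ds .
\end{equation}
We call such a solution \emph{weakly regular} if each of the functionals
$x \mapsto \la \xi', k_t(x)\xi \ra$ is bounded. When $\Dd_1 = \Dd$, $k$ is a
\emph{$\Dd$-strong solution} if there are integrable processes $K(x)$ on
$\init \odot \wh{D} \odot \Exps_D$, linear in $x$, such that
\begin{equation}\label{strong}
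E^{\zeta'} K_t(x) E_\zeta = k_t\big(\phi^{\zeta'}_\zeta(x)\big)
\quad \text{and} \quad
k_t(x) = \kappa(x) \ot I_\Fock + \int_0^t K_s(x) \, d\Lambda_s
\end{equation}
on $\Dd$, for all $x \in \Vil$, $t \geq 0$, $\zeta' \in \khat$ and
$\zeta \in \wh{D}$.

Uniqueness is proved in the usual way (cf.\ \cite{LS}, Section~2).

\begin{propn}\label{uniqueness}
Equation \eqref{QSDE} has at most one weakly regular $(\Dd_1',\Dd_1)$-weak
solution.
\end{propn}

\begin{proof}
Let $k$ and $\wt{k}$ be two of them. Fix $\xi'$ and $\xi$ as above and $T > 0$,
and put $\gamma_t(x) = \la \xi', (k_t(x) - \wt{k}_t(x)) \xi \ra$ and
$A(s) = \phi^{\wh{f}(s)}_{\wh{g}(s)}$. By continuity in $t$ and the uniform
boundedness principle, $C = \sup_{t \leq T} \|\gamma_t\|$ is finite. Since
$\gamma_t(x) = \int_0^t \gamma_s(A(s)x) \, ds$, induction gives
$\|\gamma_t\| \leq C (t \max_s \|A(s)\|)^n / n!$ for all $n$ and $t \leq T$.
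Thus $\gamma_t = 0$, and $\Dd_1'$ is dense.
\end{proof}

The following example shows that regularity cannot be dropped. It plays no
part in the existence proof.

\begin{example}\label{example}
Let $\Vil = H^\infty \subset L^\infty(\mathbb{T})$,
$\Yil = \init = \init' = \Comp$ and $\kappa = 0$. Let
$\phi_\zeta(x) = \la \wh{0}, \zeta \ra \, zx \ot |\wh{0}\ra$, where $z$ is the
coordinate function. The columns are completely bounded, and
$\phi^{\wh{f}(s)}_{\wh{g}(s)}(x) = zx$ for all $f$, $g$ and $s$.

Let $\mathcal{N}$ be the space of smooth functions on $\Rplus$ which vanish to
infinite order at $0$. For each $\lambda \in \Comp$, the operator
$d/dt - \lambda$ is bijective on $\mathcal{N}$, with inverse
$w \mapsto \int_0^t e^{\lambda(t-s)} w(s) \, ds$. So $\mathcal{N}$ is a vector
space over the field $\Comp(z)$ of rational functions, with $z$ acting as
$d/dt$. The meromorphic functions on the disc form another such vector space,
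containing $\Vil$. Extending $\{1\}$ to a basis of it, we obtain a
$\Comp(z)$-linear map $L$ into $\mathcal{N}$ with $L(1)(t) = e^{-1/t}$. Then
$L(x)(t) = \int_0^t L(zx)(s) \, ds$ for all $x \in \Vil$. Hence
$\wt{k}_t(x) = L(x)(t) I_\Fock$ is a nonzero linear weak solution of
\eqref{QSDE}, whereas zero is a solution too.
\end{example}

\section{Existence}\label{exist}

Existence and H\"older continuity both come from the next estimate. For a step
function $\theta : \Rplus \to \Col(\Vil)$, let $\|\theta\|_p$ be the $L^p$-norm
of $r \mapsto \|\theta(r)\|_{\cb}$. For $f \in \Step$, let $\theta^{\wh{f}}$ be
the $B(\Vil)$-valued step function $r \mapsto \theta(r)^{\wh{f}(r)}$.

\begin{propn}\label{key}
Let $\kappa \in CB(\Vil;\Yil)$ and let $\theta : \Rplus \to \Col(\Vil)$ be a step
function. There is a unique linear map
$X_\theta : \Vil \to \Yil \otM |\Fock\ra$ such that
\begin{equation}\label{slices}
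E^{\ve(f)} X_\theta(\cdot) = \kappa \circ \Pi\big(\theta^{\wh{f}}\big)
\qquad (f \in \Step),
\end{equation}
and it satisfies
\begin{equation}\label{bound}
\|X_\theta\|_{\cb} \leq
\|\kappa\|_{\cb} \exp\big( \|\theta\|_1 + \tfrac12 \|\theta\|_2^2 \big).
\end{equation}
\end{propn}

\begin{proof}
Write $Q_f$ and $C$ for the right-hand sides of \eqref{slices} and
\eqref{bound}. It is enough to show that
\begin{equation}\label{claim}
\Big| \sum\nolimits_i \la u_i', Q_{f_i}(x) u \ra \Big| \leq
C \|x\| \, \|u\| \, \Big\| \sum\nolimits_i u_i' \ot \ve(f_i) \Big\|
\end{equation}
for $x \in M_N(\Vil)$, $u \in \init^N$ and finite families $f_i \in \Step$,
$u_i' \in (\init')^N$. Indeed, for $N = 1$ the Riesz representation theorem
then gives a unique vector $X_\theta(x) u \in \init' \ot \Fock$, bilinear in $x$
and $u$, for which \eqref{slices} holds. General $N$ gives \eqref{bound}.
Finally, $E^\eta X_\theta(x)$ lies in $\Yil$ for $\eta \in \Exps$, and hence for
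all $\eta \in \Fock$ because $\Yil$ is closed.

To prove \eqref{claim}, choose $0 = t_1 < \cdots < t_{m+1}$ so that $\theta$ and
all the $f_i$ are constant on each $[t_j,t_{j+1}[$ and vanish from $t_{m+1}$ on.
Let $n \geq 1$, and put $\delta_j = (t_{j+1} - t_j)/n$ and
$\mu_j = \|\theta(t_j)\|_{\cb}$. With respect to the decomposition
$\Hil \ot \khat = \Hil \oplus (\Hil \ot \kil)$, write
\[
\theta(t_j) = \begin{pmatrix} a_j \\ b_j \end{pmatrix}
\quad \text{and set} \quad
\Phi_j = \begin{pmatrix} \id + \delta_j a_j \\ \sqrt{\delta_j} \, b_j
\end{pmatrix} \in \Col(\Vil).
\]
The two entries take values in operators with orthogonal ranges, so
\[
\|\Phi_j\|_{\cb}^2 \leq (1 + \delta_j \mu_j)^2 + \delta_j \mu_j^2
\leq (1 + \delta_j \mu_j)^2 (1 + \delta_j \mu_j^2)
\leq e^{\delta_j (2\mu_j + \mu_j^2)} .
\]
Applying Lemma~\ref{compose} from left to right, we find that
\[
W_n = \kappa \bullet
\underbrace{\Phi_1 \bullet \cdots \bullet \Phi_1}_{n} \bullet \cdots \bullet
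\underbrace{\Phi_m \bullet \cdots \bullet \Phi_m}_{n}
: \Vil \to B\big(\init; \init' \ot \khat^{\ot mn}\big)
\]
satisfies $\|W_n\|_{\cb} \leq C$. For $f$ among the $f_i$, put
\[
e_n(f) = \bigotimes_{j=1}^m \binom{1}{\sqrt{\delta_j} \, f(t_j)}^{\ot n}
\in \khat^{\ot mn}.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{discrete}
\Big| \sum\nolimits_i \la u_i', E^{e_n(f_i)} W_n(x) u \ra \Big| \leq
C \|x\| \, \|u\| \, \Big\| \sum\nolimits_i u_i' \ot e_n(f_i) \Big\| .
\end{equation}
The slice of $\Phi_j$ at $\binom{1}{\sqrt{\delta_j}\, c}$ is
$\id + \delta_j \theta(t_j)^{\wh{c}}$. Therefore Euler's formula
$(1 + A/n)^n \to e^A$, in $B(\Vil)$ and in $\Comp$, shows that for $f$ and $f'$
among the $f_i$,
\begin{align*}
E^{e_n(f)} W_n(\cdot) &= \kappa \circ \prod_{j=1}^m
\big( \id + \delta_j \theta^{\wh{f}}(t_j) \big)^n \longrightarrow Q_f, \\
\la e_n(f), e_n(f') \ra &= \prod_{j=1}^m
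\big( 1 + \delta_j \la f(t_j), f'(t_j) \ra \big)^n
\longrightarrow \la \ve(f), \ve(f') \ra
\end{align*}
as $n \to \infty$, where $j$ increases from left to right. Thus \eqref{claim} is
the limit of \eqref{discrete}.
\end{proof}

We can now prove Theorem~3.1 of \cite{LS}. The \emph{columns} of $k$ are the
maps $k_{t,|\ve\ra} : x \mapsto k_t(x) E_\ve$, for $\ve \in \Exps_D$.

\begin{thm}\label{main}
For $\kappa$ and $\phi$ as in \eqref{data}, equation \eqref{QSDE} has a
$\Dd$-strong solution $k$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item
$k_{t,|\ve\ra} \in \kB(\Vil; \Yil \otM |\Fock\ra)$ for all $t \geq 0$ and
$\ve \in \Exps_D$. In particular $E^\eta k_t(x) E_\ve \in \Yil$ for all
$\eta \in \Fock$ and $x \in \Vil$.
\item
For each $\ve \in \Exps_D$, the map $t \mapsto k_{t,|\ve\ra}$ into
$\kB(\Vil; \Yil \otM |\Fock\ra)$ is locally H\"older continuous with exponent
$\frac12$.
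\item
Every weakly regular $(\Dd_1',\Dd_1)$-weak solution, for exponential domains
$\Dd_1 \subset \Dd$ and $\Dd_1' \subset \init' \odot \Exps$, is the restriction
of $k$ to $\Dd_1$.
\item
If $\kappa$ and the columns of $\phi$ are completely bounded, then
\textup{(a)} and \textup{(b)} hold with $CB$ in place of $\kB$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Reduction.}
We may assume that $\kappa$ and the columns of $\phi$ are completely bounded. If
they are not, then $\dim \kil < \infty$, and we replace $\Vil$ by $\max \Vil$.
This is the same Banach space, with an operator space structure for which
every bounded map into an operator space is completely bounded (\cite{ER},
Section~3.3). Then $\kappa$ is completely bounded, and so is each finite sum
$\phi_\zeta = \sum_i \phi^{e_i}_\zeta(\cdot) \ot |e_i\ra$, where $(e_i)$ is an
orthonormal basis of $\khat$. The equation is unchanged, and cb-norm estimates
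on $\max \Vil$ imply norm estimates on $\Vil$.

\emph{The solution.}
For $g \in \Step_D$ and $t \geq 0$, define a $\Col(\Vil)$-valued step function by
\[
\theta_t(r)(x) = 1_{[0,t[}(r) \, \phi_{\wh{g}(r)}(x) +
x \ot \Big| \binom{0}{g(r)} \Big\ra ,
\]
and put $k_t(x) u\ve(g) = X_{\theta_t}(x) u$. Since exponential vectors are
linearly independent, this extends linearly to $\Dd$. By
Proposition~\ref{key}, (a) holds with $CB$. The slice at $\wh{f}(r)$ of the
second summand of $\theta_t(r)$ is $\la f(r), g(r) \ra \id$, so \eqref{slices}
reads
\begin{equation}\label{formula}
E^{\ve(f)} k_t(\cdot) E_{\ve(g)} = e^{\la f,g \ra} \, \kappa \circ \Pi(A_{[0,t[}),
\quad \text{where } A(r) = \phi^{\wh{f}(r)}_{\wh{g}(r)} .
\end{equation}
As $A_{[0,t[}$ depends only on $f_{[0,t[}$ and $g_{[0,t[}$, $k$ is adapted. By
\eqref{ode}, it is a weakly regular $(\init' \odot \Exps, \Dd)$-weak solution.
Proposition~\ref{uniqueness} now gives (c).

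\emph{H\"older continuity.}
By linearity we may take $\ve = \ve(g)$. Let $0 \leq s < t \leq T$, and put
\[
M = \max_r \|\phi_{\wh{g}(r)}\|_{\cb}, \qquad
R = \sqrt{T/(t-s)} \geq 1, \qquad
\chi_z = \theta_s + z(\theta_t - \theta_s) \quad (z \in \Comp).
\]
For $|z| \leq R$ we have $\|\chi_z(r)\|_{\cb} \leq \|g(r)\| + M\rho(r)$, where
$\rho = 1_{[0,s[} + R \, 1_{[s,t[}$. Since
$\int \rho \leq \int \rho^2 = s + T \leq 2T$, the bound \eqref{bound} gives
\[
\|X_{\chi_z}\|_{\cb} \leq C :=
\|\kappa\|_{\cb} \exp\big( \|g\|_1 + \|g\|_2^2 + 2T(M + M^2) \big)
\qquad (|z| \leq R).
\]
Take $x \in M_N(\Vil)$, $u \in \init^N$ and $\xi' \in (\init')^N \odot \Exps$, each
of norm at most one, and put $h(z) = \la \xi', X_{\chi_z}(x) u \ra$. Each
product $\Pi(\chi_z^{\wh{f}})$ is a finite product of exponentials of affine
functions of $z$, so $h$ is entire by \eqref{slices}. Moreover
$|h(z) - h(0)| \leq 2C$ for $|z| \leq R$. By the Schwarz lemma,
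$|h(1) - h(0)| \leq 2C/R$. Taking the supremum over $N$, $x$, $u$ and $\xi'$,
we obtain
\[
\big\| k_{t,|\ve(g)\ra} - k_{s,|\ve(g)\ra} \big\|_{\cb} \leq
2C \sqrt{(t-s)/T}.
\]
As $C$ does not depend on $s$ or $t$, this proves (b) with $CB$, and so (d).

\emph{The solution is strong.}
Identify $\Fock \ot \khat$ with $\khat \ot \Fock$, and define $K_t(x)$ on
$\init \odot \wh{D} \odot \Exps_D$ by the multilinear prescription
\[
K_t(x)(u \ot \zeta \ot \ve) = (k_{t,|\ve\ra} \bullet \phi_\zeta)(x) u .
\]
The first identity in \eqref{strong} holds by Lemma~\ref{compose}, and shows
that $K(x)$ is adapted. By the same lemma and the H\"older estimate, $K(x)$ is
continuous on each vector, and so is integrable. By \eqref{FF} and
\eqref{weak}, the two sides of the second identity in \eqref{strong} have the
same matrix elements between $\init' \odot \Exps$ and $\Dd$. They are therefore
equal.
\end{proof}

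\begin{rems}
(i) Formula \eqref{formula} displays the dependence of the solution on its
initial condition. For $\Yil = \Vil$ and $\kappa = \id$ it is the semigroup
decomposition of $k$.

(ii) Linearity of $\zeta \mapsto \phi_\zeta$ was used only to define $K$. The
construction of $k$ as a weak solution, and properties (a)--(d), need only a
$\kil$-bounded column $\phi_{\wh{c}}$ for each $c \in D$. Coefficients of this
kind are considered in \cite{Ldiff}.
\end{rems}

\end{document}
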